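\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lk}{lk}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sequentially $S_r$ simplicial complexes via the depth lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haghighi, Terai, Yassemi and Zaare-Nahandi proved that a simplicial complex is
sequentially $S_r$ exactly when all its pure skeletons are $S_r$. We give a
short proof whose only homological tool is the depth lemma. An example shows
that the factors of a sequentially $S_r$ filtration must be understood to be
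equidimensional, since the theorem is false otherwise. We also shorten the
deduction of its two principal consequences, the Alexander dual criterion and
the characterization of sequentially $S_2$ bipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, let $R=k[x_1,\ldots,x_n]$, and let $\Delta$ be a simplicial
complex on $[n]$ with face ring $k[\Delta]=R/I_\Delta$. By a theorem of Duval
\cite[Theorem 3.3]{Du}, $k[\Delta]$ is sequentially Cohen--Macaulay in the sense
of Stanley \cite{St} if and only if every pure skeleton of $\Delta$ is
Cohen--Macaulay. The main theorem of Haghighi, Terai, Yassemi and Zaare-Nahandi
\cite[Theorem 2.6]{HTYZ} extends this to Serre's condition $S_r$. Later work
sometimes takes the condition on skeletons as the definition (see \cite{Go20}).

The proof in \cite{HTYZ} is the only one we have found in the literature. It
passes to relative simplicial complexes as in \cite{BWW}. It then uses a
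relative version of Terai's homological criterion for $S_r$, which rests on
Schenzel's duality criterion and Hochster's formula. Finally, it shows by
induction on $r$ that skeletons inherit $S_r$, and repeats Duval's argument with
the relative homology of links.

We give a proof that needs none of these steps (see Theorem \ref{main}). In
Serre's inequality we replace $\dim M_\fp$ by $i-\dim R/\fp$, a number that does
not depend on $M$. The depth lemma then applies directly to the resulting
condition, and the theorem follows from two short exact sequences. No local
cohomology, duality or simplicial homology is involved.

The ingredients have clear antecedents. By local duality, our inequality says
that the Serre depth studied by Muta and Terai \cite{MT} and Ficarra \cite{Fi}
is at least $i$. For equidimensional rings it is a condition of Holmes
\cite{Ho}. We use Schenzel's dimension filtration \cite{Sc}, described for face
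rings in \cite{BWW}, and our treatment of it is the $S_r$ analogue of an argument
of Goodarzi \cite[Proposition 16]{Go16}. The comparison of a complex with its
skeletons goes back to Smith \cite{Sm}. It is carried out by exact sequences in
\cite{HSZ}, and for Serre depth in \cite{MT} and \cite[Theorem E]{Fi}. Our
contribution is to combine these ideas and to work one prime at a time, so that
the little we need can be proved in a few lines. No result of these papers is
assumed.

One point in the statement needs care. A module satisfying Serre's inequality
need not be equidimensional. The factors of the filtration are tacitly treated
as equidimensional in \cite{HTYZ}, where they are identified with pure relative
complexes. We make this explicit, and show that the theorem fails for every
$r\ge2$ without it (see Example \ref{ex}).

In the last two sections we recover the Alexander dual criterion
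\cite[Corollary 3.3]{HTYZ} and the theorem on bipartite graphs
\cite[Corollary 4.8]{HTYZ} (see Corollaries \ref{dual} and \ref{bip}). The second
no longer depends on the first.

\section{The pure skeleton criterion}

This section contains the whole proof of the main theorem, followed by the
example just mentioned.

Fix $r\ge2$. All modules are finitely generated graded $R$-modules, and the zero
module has depth $\infty$ and dimension $-\infty$. A module $M$ is $S_r$ if
$\depth M_\fp\ge\min(r,\dim M_\fp)$ for all $\fp\in\Spec R$. It is
\emph{equidimensional} if $\dim R/\fp=\dim M$ for all its minimal primes $\fp$.
In that case $\dim M_\fp=\dim M-\dim R/\fp$ for every $\fp$ in its support.

\begin{defn}\label{def}
A module $M$ is \emph{sequentially $S_r$} if there are graded submodules
$0=M_0\subsetneq M_1\subsetneq\cdots\subsetneq M_t=M$ such that the factors
$M_j/M_{j-1}$ are equidimensional $S_r$ modules whose dimensions increase
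strictly with $j$. A complex is called $S_r$, or sequentially $S_r$, if its face
ring is.
\end{defn}

For an integer $i$, we say that $M$ satisfies $D_i$ if
\[
\depth M_\fp\ \ge\ \min(r,\ i-\dim R/\fp)\qquad\text{for all }\fp\in\Spec R.
\]
Clearly $D_{i+1}$ implies $D_i$. Recall the depth lemma
\cite[Proposition 1.2.9]{BH}: if $0\to U\to M\to N\to0$ is exact, then
\begin{align}
\depth M_\fp&\ge\min(\depth U_\fp,\ \depth N_\fp),\label{d1}\\
\depth U_\fp&\ge\min(\depth M_\fp,\ \depth N_\fp+1),\label{d2}\\
\depth N_\fp&\ge\min(\depth M_\fp,\ \depth U_\fp-1).\label{d3}
\end{align}

\begin{lem}\label{basic}
\leavevmode
\begin{itemize}
\item[(a)] A module satisfying $D_i$ has no nonzero submodule of dimension less
than $i$.
\item[(b)] A nonzero module of dimension at most $i$ satisfies $D_i$ if and only
if it is $S_r$ and equidimensional of dimension $i$.
\item[(c)] If $M/U$ satisfies $D_i$, then $U$ satisfies $D_i$ if and only if $M$
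does.
\end{itemize}
\end{lem}

\begin{proof}
(a) At an associated prime $\fp$ the depth is $0$, so $D_i$ forces
$\dim R/\fp\ge i$.

(b) Either condition makes the module equidimensional of dimension $i$, the first
one by the proof of (a). For such a module, $D_i$ and $S_r$ are the same
inequality.

(c) Apply \eqref{d1} and \eqref{d2}.
\end{proof}

For $F\subseteq[n]$, write $x_F=\prod_{j\in F}x_j$ and
$k[F]=R/(x_j:j\notin F)$. If $F$ is a facet of a complex $\Sigma$, then deleting
the single face $F$ leaves a complex $\Sigma\setminus\{F\}$. The monomials with
support $F$ span the kernel in the exact sequence
\begin{equation}\label{facet}
0\longrightarrow k[F](-\#F)\xrightarrow{\ x_F\ }k[\Sigma]\longrightarrow
k[\Sigma\setminus\{F\}]\longrightarrow0.
\end{equation}

\begin{lem}\label{remove}
Let $F$ be a facet of $\Sigma$ with $\#F>i$. Then $k[\Sigma]$ satisfies $D_i$ if
and only if $k[\Sigma\setminus\{F\}]$ does.
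\end{lem}

\begin{proof}
The localization $k[F]_\fp$ is either zero or a regular local ring of dimension
$\#F-\dim R/\fp$. Its depth is therefore at least $i+1-\dim R/\fp$. Apply
\eqref{d1} and \eqref{d3} to \eqref{facet}.
\end{proof}

The pure $j$-skeleton $\Delta^{[j]}$ is the subcomplex generated by the
$j$-dimensional faces of $\Delta$.

\begin{thm}[{see \cite[Theorem 2.6]{HTYZ}}]\label{main}
A simplicial complex $\Delta$ of dimension $d-1$ is sequentially $S_r$ if and
only if $\Delta^{[i-1]}$ is $S_r$ for all $0\le i\le d$.
\end{thm}

\begin{proof}
For $0\le i\le d$, let $\Delta_i$ be generated by the facets of $\Delta$ with at
least $i$ vertices. One obtains $\Delta^{[i-1]}$ from $\Delta_i$ by deleting the
faces with more than $i$ vertices, one at a time, largest first. Since
$k[\Delta^{[i-1]}]$ is equidimensional of dimension $i$, Lemmas \ref{remove} and
\ref{basic}(b) show that the condition on the pure skeletons is equivalent to
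\begin{equation}\label{star}
k[\Delta_i]\text{ satisfies }D_i\quad\text{for all }0\le i\le d.
\end{equation}

Write $A=k[\Delta]$ and $k[\Delta_i]=A/J_i$, and put $J_{d+1}=A$. Then $J_i$ is
the largest submodule of $A$ of dimension less than $i$. Indeed, $A$ embeds in
the direct sum of the domains $k[F]$, where $F$ runs over the facets, and $J_i$
consists of the elements whose components with $\#F\ge i$ vanish.

Suppose that $A$ has a filtration as in Definition \ref{def}. Fix $i$, and let
$s$ be the number of factors of dimension less than $i$. Then $\dim M_s<i$, so
$M_s\subseteq J_i$. The remaining factors satisfy $D_i$ by Lemma \ref{basic}(b),
hence so does $A/M_s$ by Lemma \ref{basic}(c). Now Lemma \ref{basic}(a) gives
$J_i/M_s=0$. Thus $k[\Delta_i]=A/M_s$ satisfies $D_i$, which is \eqref{star}.

Conversely, assume \eqref{star}. For $0\le i\le d$, the last two modules in
\[
0\longrightarrow J_{i+1}/J_i\longrightarrow A/J_i\longrightarrow
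A/J_{i+1}\longrightarrow0
\]
satisfy $D_i$, hence so does the first, by Lemma \ref{basic}(c). It has dimension
at most $i$, so by Lemma \ref{basic}(b) it is either zero or $S_r$ and
equidimensional of dimension $i$. Omitting repetitions from
$0=J_0\subseteq J_1\subseteq\cdots\subseteq J_{d+1}=A$ gives the required
filtration.
\end{proof}

If the word ``equidimensional'' is deleted from Definition \ref{def}, as in the
literal wording of \cite[Definition 2.1]{HTYZ}, the ``if'' part of Theorem
\ref{main} holds a fortiori. The ``only if'' part becomes false.

\begin{exam}\label{ex}
Take disjoint sets $V$ and $W$ with $\#V=r-1$ and $\#W=r+1$, and four further
vertices $a,b,c,e$. Let $\Delta$ have the facets
\[
F_1=V\cup\{a,b\},\qquad F_2=W\cup\{c\},\qquad F_3=V\cup W\cup\{e\}.
\]
The filtration $0\subset(x_a)\subset(x_a,x_b,x_c)\subset k[\Delta]$ has the
factors
\[
x_a\,k[F_1],\qquad x_b\,k[V\cup\{b\}]\oplus x_c\,k[F_2],\qquad k[F_3],
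\]
of dimensions $r+1<r+2<2r+1$. The outer two are Cohen--Macaulay. The summands of
the middle one are Cohen--Macaulay of dimensions $r$ and $r+2$. Their supports
meet only in the graded maximal ideal, where the sum has depth $r$. So all three
factors are $S_r$.

However, the link of $V$ in $\Delta^{[r]}$ is the disjoint union of the edge
$\{a,b\}$ and the complete graph on $W\cup\{e\}$. In an $S_2$ complex every link
of positive dimension is connected, by Hartshorne's connectedness theorem
\cite{Ha}. Hence $\Delta^{[r]}$ is not even $S_2$.
\end{exam}

\section{The Alexander dual criterion}

In this section we use the sequence \eqref{facet} once more to translate Theorem
\ref{main} into a statement about resolutions. The Cohen--Macaulay case is due to
Herzog and Hibi \cite{HH}.

Let $I$ be a squarefree monomial ideal. The ideals generated by its monomials of
degree $j$ and by its squarefree monomials of degree $j$ are denoted by
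$I_{\langle j\rangle}$ and $I_{[j]}$, respectively. An ideal generated in degree
$j$ is \emph{linear in the first $r$ steps} if its graded Betti numbers
$\beta_{a,m}$ vanish for $a<r$ and $m>a+j$. If this holds for every
$I_{\langle j\rangle}$, then $I$ is \emph{componentwise linear in the first $r$
steps}. The next lemma takes the place of \cite[Proposition 1.5]{HH} and
\cite[Proposition 3.1]{HTYZ}.

\begin{lem}\label{betti}
If $m>a+j$, then $\beta_{a,m}(I_{\langle j\rangle})=\beta_{a,m}(I_{[j]})$.
\end{lem}

\begin{proof}
Let $J$ be the squarefree ideal generated by the minimal generators of $I$ of
degree at most $j$, and let $L$ be either $I_{\langle j\rangle}$ or $I_{[j]}$.
Then $L\subseteq J$, and $J/L$ has a finite filtration with factors of the form
$k[F](-s)$ with $s<j$. For $L=I_{\langle j\rangle}$ this is because $J/L$
vanishes in degrees at least $j$, so we may take $F=\emptyset$ throughout. For
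$L=I_{[j]}$, every squarefree monomial in $J\setminus L$ has degree less than
$j$, and we remove the corresponding faces one at a time using \eqref{facet}.

Each $k[F]$ is resolved by a Koszul complex on variables, so
$\Tor^R_b(J/L,k)_m=0$ for $m\ge b+j$. For $m>a+j$ this applies to $b=a$ and to
$b=a+1$. The long exact sequence of $\Tor$ gives $\beta_{a,m}(L)=\beta_{a,m}(J)$
for both choices of $L$.
\end{proof}

The Stanley--Reisner ideal of the Alexander dual of a complex $\Gamma$ is
$I_{\Gamma^\vee}=(x_{[n]\setminus F}:F\in\Gamma)$. Like \cite{HTYZ}, we quote the
theorem of Terai and Yanagawa \cite[Corollary 3.7]{Ya}: a pure complex $\Gamma$
is $S_r$ if and only if $I_{\Gamma^\vee}$ is linear in the first $r$ steps.

\begin{cor}[{see \cite[Corollary 3.3]{HTYZ}}]\label{dual}
A complex $\Delta$ is sequentially $S_r$ if and only if $I_{\Delta^\vee}$ is
componentwise linear in the first $r$ steps.
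\end{cor}

\begin{proof}
Put $I=I_{\Delta^\vee}$ and $d=\dim\Delta+1$. The nonzero ideals $I_{[j]}$ are
$I_{[n-i]}=I_{(\Delta^{[i-1]})^\vee}$ for $0\le i\le d$. By Theorem \ref{main}
and the quoted theorem, $\Delta$ is sequentially $S_r$ if and only if all of
them are linear in the first $r$ steps. Now apply Lemma \ref{betti}.
\end{proof}

\section{Sequentially $S_2$ bipartite graphs}

We finish with the application to bipartite graphs. The key step is to find a
vertex of degree at most one. In \cite{HTYZ} it comes from the syzygies of the
Alexander dual. We find it directly in a pure skeleton, adapting the argument of
Van Tuyl and Villarreal \cite{VV} for shellable graphs. The equivalence of
(i)--(iii) below is due to them and to Van Tuyl \cite{VT}, and the inductive step
in (iv)$\Rightarrow$(i) is the one used in \cite{VT} and \cite{Wo}.

Properties of a graph $G$ refer to its complex $\Delta_G$ of independent sets.
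We write $N[F]$ for the union of $F$ and the set of its neighbors. A complex is
\emph{vertex decomposable} if it is a simplex, or if it has a vertex whose link
and deletion are vertex decomposable and such that no face of the link is a
facet of the deletion. Directly from this recursion, a cone over a vertex
decomposable complex is vertex decomposable.

\begin{cor}[{see \cite[Corollary 4.8]{HTYZ}}]\label{bip}
For a bipartite graph $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is vertex decomposable.
\item[(ii)] $G$ is shellable.
\item[(iii)] $G$ is sequentially Cohen--Macaulay.
\item[(iv)] For each nonmaximal independent set $F$, the graph $G\setminus N[F]$
has a vertex of degree at most one.
\item[(v)] $G$ is sequentially $S_2$.
\end{itemize}
\end{cor}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for all complexes,
by \cite[Theorem 11.3]{BW} and \cite[Chapter III, \S2]{St}, and
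(iii)$\Rightarrow$(v) is clear.

(v)$\Rightarrow$(iv). Let $X\cup Y$ be a bipartition of the nonempty graph
$H=G\setminus N[F]$, with $\#X\ge\#Y$. We may assume that $Y\ne\emptyset$, since
otherwise $H$ has no edges. Let $\Gamma$ be the pure skeleton of $\Delta_G$ that
has $E=F\cup Y$ as a facet. It is $S_2$ by Theorem \ref{main}. Since
$\#X\ge\#Y$, it has another facet containing $F$. Choose such a facet $E'$ with
$W=E\cap E'$ as large as possible.

By this choice, $E\setminus W$ is disjoint from the other facets of
$\lk_\Gamma W$, so this link is disconnected. By the connectedness theorem
recalled in Example \ref{ex}, it has dimension $0$. Thus
$E'=(E\setminus\{y\})\cup\{x\}$ with $y\in Y$ and $x\in X$. As $E'$ is
independent, $y$ is the only possible neighbor of $x$ in $H$.

(iv)$\Rightarrow$(i). We use induction on the number of vertices, the graph with
no vertices being trivial. Condition (iv) passes to every $G\setminus N[v]$, so
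these graphs are vertex decomposable. Taking $F=\emptyset$, choose a vertex $x$
of degree at most one, and let $C$ be the cone with apex $x$ over
$\Delta_{G\setminus N[x]}$. Then $C$ is vertex decomposable. If $x$ is isolated,
then $\Delta_G=C$. Otherwise let $y$ be its neighbor. The deletion of $y$ is $C$,
and the link of $y$ is $\Delta_{G\setminus N[y]}$. No face of this link contains
$x$, so none is a facet of $C$.
\end{proof}

\end{document}
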